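# The GCH above a strongly compact cardinal from weak forms of the Ultrapower Axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg proved that the Ultrapower Axiom (UA) implies the GCH above a strongly compact cardinal, and that the Weak Ultrapower Axiom implies the GCH above an extendible cardinal. We prove a common generalization. We also show that comparisons with one ultrafilter at each successor cardinal suffice for the GCH. Above a supercompact cardinal this fragment of UA is equivalent to the GCH. Finally, we obtain Goldberg's local GCH theorem from a strictly weaker large cardinal hypothesis.

## 1. Introduction

We work in ZFC. **All ultrafilters are countably complete.** We write $j_U:V\to M_U$ for the ultrapower by $U$, and $\mathrm{id}_U$ for the point represented by the identity. An *internal ultrapower embedding* of an inner model $M$ is an ultrapower embedding computed in $M$. Such an embedding is definable over $M$, and its target is contained in $M$. "GCH above $\kappa$" means that $2^\lambda=\lambda^+$ for all cardinals $\lambda\ge\kappa$.

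A *weak comparison* of ultrafilters $W$ and $D$ is a pair of internal ultrapower embeddings
$$i:M_W\to N,\qquad k:M_D\to N$$
with the same target. It is a *comparison* if also $i\circ j_W=k\circ j_D$. UA says that any two ultrafilters are comparable, and Weak UA says that any two are weakly comparable. Weak UA does not imply UA [1].

### Previous results

The best previous results are due to Goldberg.

* UA implies GCH above a supercompact cardinal [4]. It implies GCH above a strongly compact cardinal because, under UA, the least strongly compact cardinal is supercompact [5].
* Locally, assume UA and $\operatorname{cf}(\delta)\ge\kappa$. If $\kappa$ is $\delta^{++}$-supercompact, or just $\delta^{++}$-strongly compact, then GCH holds on $[\kappa,\delta^{++}]$ [4, 5].
* Weak UA implies GCH above an extendible cardinal $\kappa$. In that situation, every set is ordinal definable from a fixed $x\in V_\kappa$ [6].

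In related work, Ben-Neria and Kaplan showed that UA is consistent with the failure of GCH at a measurable cardinal [2]. You showed in ZFC that GCH below a strongly compact cardinal implies GCH everywhere [13].

### New results

**Theorem 1.** *Assume Weak UA, and let $\kappa$ be strongly compact. Then GCH holds above $\kappa$ provided one of the following holds.*

* **(a)** *Whenever $\mu$ is an infinite regular cardinal carrying no uniform ultrafilter, $j(\mu)<\kappa$ for every ultrapower embedding $j$.*
* **(b)** *Every set is ordinal definable from a fixed $x\in V_\kappa$.*

Condition (a) follows from each of these (Proposition 4.5):

* every ultrapower embedding maps ordinals below $\kappa$ to ordinals below $\kappa$;
* $2^\lambda<\lambda^{+\omega}$ for all infinite $\lambda<\kappa$;
* UA.

Under Weak UA, condition (b) follows from the extendibility of $\kappa$, as recalled above. So Theorem 1 contains both of Goldberg's global theorems. Its case (a) needs neither commuting comparisons nor an extendible cardinal.

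When comparisons commute, no side condition is needed, and few comparisons suffice.

**Theorem 2.** *Let $\kappa$ be strongly compact. Suppose that for each regular $\delta\ge\kappa$, some fine $\kappa$-complete ultrafilter on $P_\kappa(\delta^+)$ is comparable with every $\kappa$-complete ultrafilter on $\delta$. Then GCH holds above $\kappa$.*

For supercompact $\kappa$, this hypothesis is also necessary. Let $\mathcal N_\delta$ be the set of normal fine $\kappa$-complete ultrafilters on $P_\kappa(\delta)$.

**Theorem 3.** *Let $\kappa$ be supercompact. The following are equivalent.*

1. *GCH holds above $\kappa$.*
2. *For each regular $\delta\ge\kappa$, every $W\in\mathcal N_{\delta^+}$ is comparable with every ultrafilter on $\delta$.*
3. *For each regular $\delta\ge\kappa$, we have $U\in M_W$ for all $U\in\mathcal N_\delta$ and $W\in\mathcal N_{\delta^+}$.*
4. *For each regular $\delta\ge\kappa$, some $W\in\mathcal N_{\delta^+}$ is comparable with every $U\in\mathcal N_\delta$.*

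In particular, the main theorem of [4] needs UA only for pairs of supercompactness measures. Moreover, GCH is consistent with a supercompact cardinal [10], so the hypothesis of Theorem 2 is consistent relative to a supercompact cardinal. No such consistency result is known for UA with a strongly compact cardinal.

**Theorem 4.** *Assume UA. Let $\kappa$ be regular and uncountable, and let $\delta$ be a cardinal with $\operatorname{cf}(\delta)\ge\kappa$. Suppose every $\kappa$-complete filter on $\delta^+$ extends to a $\kappa$-complete ultrafilter. Then $2^\lambda=\lambda^+$ whenever $\kappa\le\lambda\le\delta^{++}$.*

Under UA, this hypothesis is strictly weaker than $\delta^{++}$-strong compactness. It does not even imply that $\delta^{++}$ carries a uniform ultrafilter (Remark 6.2).

### Methods and limits

Lemma 3.1 is adapted from the covering argument in [4, §3]. We use it to count ultrafilters, which removes the need for supercompactness.

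Without commutativity, we count subsets of a regular cardinal instead. We code each subset so that it can be recovered from the image of its code *without knowing the embedding*. The use of stationary partitions here is inspired by Solovay [11].

I do not know whether the alternative "(a) or (b)" can be dropped from Theorem 1. The final question of [4], on the linearity of the Mitchell order, is answered only in part (Corollary 5.1).

## 2. Preliminaries

We use the following known facts.

**(F1)** (Woodin; see [6].) Two definable elementary embeddings of $V$ into the same inner model agree on the ordinals, and hence on all ordinal definable sets. This applies to $i\circ j_W$ and $k\circ j_D$ in any weak comparison.

**(F2)** (Solovay [11].) If $\kappa$ is $\lambda$-strongly compact, then $\gamma^{<\kappa}=\gamma$ for all regular $\gamma\in[\kappa,\lambda]$. If $\kappa$ is strongly compact, then $2^\eta=\eta^+$ for all singular strong limit $\eta>\kappa$.

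**(F3)** (Hausdorff; Engelking–Karłowicz [3].) Let $\kappa\le\delta$, with $\kappa$ inaccessible and $\delta^{<\kappa}=\delta$. There are functions $g_\xi:\delta\to V_\kappa$, for $\xi<2^\delta$, with the following property. For every $s\in P_\kappa(2^\delta)$ and $p:s\to V_\kappa$, some $\alpha<\delta$ satisfies $g_\xi(\alpha)=p(\xi)$ for all $\xi\in s$.

To see this, identify $\delta$ with the set of pairs $(u,\varphi)$ where $u\in P_\kappa(\delta)$ and $\varphi:P(u)\to V_\kappa$. For $X\subseteq\delta$, put $g_X(u,\varphi)=\varphi(X\cap u)$.

Consequently, if every $\kappa$-complete filter on $\delta$ extends to a $\kappa$-complete ultrafilter, then $\delta$ carries $2^{2^\delta}$ $\kappa$-complete ultrafilters. Indeed, for each $p:2^\delta\to2$, extend the filter generated by the sets $g_\xi^{-1}\{p(\xi)\}$.

**(F4)** (Ketonen [8]; see [5, Chapter 7].) If a regular cardinal $\lambda$ carries a uniform ultrafilter, then it carries one, $W$, such that in $M_W$ the cofinality of $\sup j_W[\lambda]$ carries no uniform ultrafilter. This is a theorem of ZFC.

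**(F5)** (Kunen–Prikry [9].) If $\lambda$ is regular and $\lambda^+$ carries a uniform ultrafilter, then so does $\lambda$.

**(F6)** (Goldberg [5, Chapter 7].) Assume UA.

* (i) An infinite cardinal $\lambda$ carries at most $(2^\lambda)^+$ ultrafilters.
* (ii) If a successor cardinal $\lambda$ carries a uniform ultrafilter, then there is an ultrapower of $V$, closed under $\lambda$-sequences, in which $\lambda$ carries none.

Fact (F6) is not used in the proofs of Theorems 1–3. Those proofs all establish the following statement for each regular $\delta\ge\kappa$:
$$2^\nu\le 2^{\delta^+}\quad\text{for every regular }\nu\text{ with }\delta<\nu\le2^\delta. \tag{$*_\delta$}$$
Note that $2^{2^\delta}\le2^{\delta^+}$ implies $(*_\delta)$.

**Lemma 2.1.** *If $(*_\delta)$ and $(*_{\delta^+})$ hold, then $2^\delta=\delta^+$. Hence, if $\kappa$ is strongly compact and $(*_\delta)$ holds for all regular $\delta\ge\kappa$, then GCH holds above $\kappa$.*

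*Proof.* Suppose $2^\delta\ge\delta^{++}$, and put $\chi=2^{\delta^+}$. By $(*_\delta)$, we have $2^{\delta^{++}}=\chi$. By $(*_{\delta^+})$, it follows that $2^\nu=\chi$ for every regular $\nu\in(\delta^+,\chi]$.

By Cantor's theorem, $\chi$ is therefore singular. Choose a successor cardinal $\nu$ with $\max(\delta^+,\operatorname{cf}\chi)<\nu<\chi$. Then $\operatorname{cf}(2^\nu)<\nu$, contradicting König's theorem.

For the last assertion, GCH now holds at all regular cardinals $\ge\kappa$. So every singular cardinal above $\kappa$ is a strong limit, and (F2) applies. ∎

## 3. Counting comparable ultrafilters

Let $\kappa$ be inaccessible and let $\delta\ge\kappa$ be a cardinal. A *test pair for $\delta$* is a pair $(W,\sigma)$ such that:

* $W$ is an ultrafilter on a set of size at most $\delta^+$;
* $\sigma\in M_W$ is a subset of $j_W(\delta^+)$, and $|\sigma|^{M_W}<j_W(\kappa)$;
* $\{\alpha<\delta^+:j_W(\alpha)\in\sigma\}$ is unbounded in $\delta^+$.

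For example, if $\delta^{<\kappa}=\delta$ and $W$ is a fine ultrafilter on $P_\kappa(\delta^+)$, then $(W,\mathrm{id}_W)$ is a test pair.

For any test pair, counting representing functions gives
$$|j_W(V_\kappa)|\le\kappa^{\delta^+}=2^{\delta^+}. \tag{1}$$

**Lemma 3.1.** *Let $(W,\sigma)$ be a test pair for $\delta$, let $D$ be an ultrafilter on $\delta$, and let $i:M_W\to N$, $k:M_D\to N$ be a weak comparison. Put*
$$X=\{\beta<j_D(\delta^+):k(\beta)\in i(\sigma)\}.$$
*Then:*

1. *$X\in M_D$ and $|X|^{M_D}=j_D(\delta^+)$.*
2. *There are $b\in X$ and $f:\delta^+\to\delta$ such that $j_D(f)(b)=\mathrm{id}_D$.*

*Proof.* We have $X\in M_D$ because $k$ is definable over $M_D$ and $i(\sigma)\in N\subseteq M_D$.

If $j_W(\alpha)\in\sigma$, then (F1) gives
$$k(j_D(\alpha))=i(j_W(\alpha))\in i(\sigma).$$
So $j_D(\alpha)\in X$ for unboundedly many $\alpha<\delta^+$. Since $D$ lies on $\delta$, we have $j_D(\delta^+)=\sup j_D[\delta^+]$. Thus $X$ is cofinal in $j_D(\delta^+)$, which is regular in $M_D$. This proves the first assertion.

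Write $X=[\xi\mapsto X_\xi]_D$, where every $X_\xi$ is a subset of $\delta^+$ of size $\delta^+$. Recursively choose an injection $g:\delta\to\delta^+$ with $g(\xi)\in X_\xi$. Let $b=[g]_D$, and choose $f$ with $f\circ g=\mathrm{id}$. ∎

**Proposition 3.2.** *Let $(W,\sigma)$ be a test pair for $\delta$.*

1. *At most $2^{\delta^+}$ ultrafilters on $\delta$ are comparable with $W$.*
2. *If every set is ordinal definable from a fixed $x\in V_\kappa$, then at most $2^{\delta^+}$ ultrafilters on $\delta$ are weakly comparable with $W$.*

*Proof.* For the first assertion, let $(i,k)$ be a comparison of $W$ and $D$, and take $b,f$ from Lemma 3.1. Since $i$ is internal, the set
$$Z=\{Y\in P(\sigma)\cap M_W:k(b)\in i(Y)\}$$
belongs to $M_W$. For $A\subseteq\delta$,
$$
\begin{aligned}
A\in D&\iff b\in j_D(f^{-1}[A])\\
&\iff k(b)\in i(j_W(f^{-1}[A]))\\
&\iff j_W(f^{-1}[A])\cap\sigma\in Z.
\end{aligned}
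$$
The last step uses $k(b)\in i(\sigma)$. Thus the pair $(f,Z)$ determines $D$.

There are $2^{\delta^+}$ possibilities for $f$. The set $P(P(\sigma))^{M_W}$ has $M_W$-cardinality less than $j_W(\kappa)$. So by (1) there are at most $2^{\delta^+}$ possibilities for $Z$.

For the second assertion, fix $\alpha<\kappa$ with $x\in V_\alpha$. For each $E\subseteq\delta^+$, fix an ordinal definable function $F_E:V_\alpha\to P(\delta^+)$ with $F_E(x)=E$. Such a function is obtained by varying the parameter $x$ in a definition of $E$.

Let $(i,k)$ be a weak comparison of $W$ and $D$, and take $b,f$ as before. Put $y=k(j_D(x))$. By (F1), we have $y\in i(j_W(V_\alpha))$ and
$$k(j_D(E))=i(j_W(F_E))(y).$$
Let $Z\in M_W$ be the $M_W$-ultrafilter on $\sigma\times j_W(V_\alpha)$ derived from $i$ using $(k(b),y)$. Then for $A\subseteq\delta$,
$$A\in D\iff\{(s,v)\in\sigma\times j_W(V_\alpha):s\in j_W(F_{f^{-1}[A]})(v)\}\in Z.$$
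Again $(f,Z)$ determines $D$. The underlying set of $Z$ has $M_W$-cardinality less than $j_W(\kappa)$, so the same count applies. ∎

**Proof of Theorem 2 and of Theorem 1(b).** Fix a regular $\delta\ge\kappa$. By (F2), $\delta^{<\kappa}=\delta$. By (F3), there are $2^{2^\delta}$ $\kappa$-complete ultrafilters on $\delta$.

For Theorem 2, let $W$ be given by the hypothesis. For Theorem 1(b), let $W$ be any fine $\kappa$-complete ultrafilter on $P_\kappa(\delta^+)$. Proposition 3.2, applied to $(W,\mathrm{id}_W)$, gives $2^{2^\delta}\le2^{\delta^+}$. Now apply Lemma 2.1. ∎

## 4. Weak comparisons and stationary codes

### Codes

Fix a regular uncountable cardinal $\nu$. Let $E=\{\alpha<\nu:\operatorname{cf}\alpha=\omega\}$, and fix pairwise disjoint stationary sets $S_\xi\subseteq E$ for $\xi<\nu$. For $A\subseteq\nu$, put
$$T_A=\bigcup_{\xi\in A}S_\xi.$$

A *ladder* for an ordinal $\tau$ is a strictly increasing cofinal map $c:\nu\to\tau$ that is continuous at every point of $E$. A ladder exists exactly when $\operatorname{cf}\tau=\nu$.

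Let $B$ be a set of ordinals. We say that $(\tau,B)$ *codes* $A$ if, for some ladder $c$ for $\tau$, the set
$$(c^{-1}[B]\mathbin{\triangle}T_A)\cap E$$
is nonstationary. These notions are always evaluated in $V$. In particular, when a code lies in an inner model, its ladder need not.

**Lemma 4.1.**

1. *The definition does not depend on the ladder, and a pair codes at most one set.*
2. *Let $e:P\to Q$ be an elementary embedding of inner models, where $P$ is closed under $\omega$-sequences. Let $\tau$ be a limit ordinal and let $B\in P$ be a set of ordinals. Then $(\tau,B)$ codes $A$ if and only if $(\sup e[\tau],e(B))$ codes $A$.*
3. *Suppose $(\tau,B)$ codes $A$ and lies in an inner model $P$. Let $\tau'=\operatorname{cf}^P(\tau)$. Then $A$ has a code $(\tau',B')\in P$ with $B'\subseteq\tau'$.*

*Proof.* (1) If $c,c'$ are ladders for $\tau$, then $\sup c[\alpha]=\sup c'[\alpha]$ for club many $\alpha<\nu$. At those $\alpha$ which lie in $E$, we have $c(\alpha)=c'(\alpha)$. This gives independence of the ladder. If $A\ne A'$, then $T_A\mathbin{\triangle}T_{A'}$ is a stationary subset of $E$. This gives uniqueness.

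(2) The ordinals $\tau$ and $\sup e[\tau]$ have the same cofinality, which we may assume is $\nu$. Let $c$ be a ladder for $\tau$. By the closure of $P$, the embedding $e$ is continuous at ordinals of cofinality $\omega$. Hence $e\circ c$ is a ladder for $\sup e[\tau]$. Finally,
$$(e\circ c)^{-1}[e(B)]=c^{-1}[B].$$

(3) Choose an increasing, continuous, cofinal $h:\tau'\to\tau$ in $P$, and put $B'=h^{-1}[B]$. In $V$, we have $\operatorname{cf}\tau'=\nu$. If $c$ is a ladder for $\tau'$, then $h\circ c$ is a ladder for $\tau$, and $c^{-1}[B']=(h\circ c)^{-1}[B]$. ∎

Every ultrapower of $V$ is closed under $\omega$-sequences, so it can serve as $P$ in part (2).

The next lemma shows that ultrafilters on $\delta$ capture codes for all subsets of $\nu$, even when $\nu$ is as large as $2^\delta$.

**Lemma 4.2.** *Let $\kappa$ be strongly compact, let $\delta\ge\kappa$ be regular, and suppose $\delta<\nu\le2^\delta$. For every $A\subseteq\nu$, there are a $\kappa$-complete ultrafilter $D$ on $\delta$ and a code $(\bar\tau,\bar B)\in M_D$ for $A$ with $\bar\tau<j_D(\kappa)$.*

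*Proof.* Let $U$ be a fine $\kappa$-complete ultrafilter on $P_\kappa(\nu)$. The pair $(\nu,T_A)$ codes $A$. By Lemma 4.1(2), so does $(\sup j_U[\nu],j_U(T_A))$.

Since $j_U[\nu]\subseteq\mathrm{id}_U$, the ordinal $\sup j_U[\nu]$ has $M_U$-cofinality less than $j_U(\kappa)$. By Lemma 4.1(3), $A$ has a code $(\tau,B)\in M_U$ with $B\subseteq\tau<j_U(\kappa)$.

Fix a ladder $c$ for $\tau$, and enumerate $\{\tau,B\}\cup\operatorname{ran}(c)$ as $\langle x_\xi:\xi<\nu\rangle$. Each $x_\xi$ belongs to $j_U(V_\kappa)$. So we can write $x_\xi=[f_\xi]_U$ with $f_\xi:P_\kappa(\nu)\to V_\kappa$.

Take functions $g_\xi:\delta\to V_\kappa$, for $\xi<\nu$, from (F3). For each $s\in P_\kappa(\nu)$, choose $h(s)<\delta$ such that
$$g_\xi(h(s))=f_\xi(s)\qquad\text{for all }\xi\in s.$$
Let $D=h_*U$, and let $e:M_D\to M_U$ be the factor embedding, $e([g]_D)=[g\circ h]_U$. Since $U$ is fine, $e([g_\xi]_D)=x_\xi$ for every $\xi<\nu$.

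In particular, $(\tau,B)=e(\bar\tau,\bar B)$ for some $(\bar\tau,\bar B)\in M_D$, and $\bar\tau<j_D(\kappa)$. Since $\operatorname{ran}(c)\subseteq\operatorname{ran}(e)$, we have $\sup e[\bar\tau]=\tau$. By Lemma 4.1(2), $(\bar\tau,\bar B)$ codes $A$. ∎

### Transferring codes

**Lemma 4.3.** *Let $(W,\sigma)$ be a test pair for $\delta$, and put $\mu=|\sigma|^{M_W}$. Let $D$ be an ultrafilter on $\delta$, and let $i:M_W\to N$, $k:M_D\to N$ be a weak comparison with $i(\mu)<j_W(\kappa)$.*

*If $A\subseteq\nu$ has a code $(\tau,B)\in M_D$ with $\tau<j_D(\kappa)$, then $A$ has a code in $j_W(V_\kappa)$.*

*Proof.* Let $X$ be as in Lemma 3.1. By that lemma, $M_D$ contains a surjection $h:X\to\tau$. Since $k[X]\subseteq i(\sigma)$,
$$k[\tau]\subseteq k(h)\big[i(\sigma)\cap k(X)\big].$$
The set on the right belongs to $N$ and has $N$-cardinality at most $i(\mu)$. Therefore
$$\operatorname{cf}^N(\sup k[\tau])\le i(\mu)<j_W(\kappa).$$

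By Lemma 4.1(2), the pair $(\sup k[\tau],k(B))\in N$ codes $A$. By Lemma 4.1(3), $A$ has a code $(\tau',B')\in N$ with $B'\subseteq\tau'<j_W(\kappa)$. Since $N\subseteq M_W$, this code belongs to $j_W(V_\kappa)$. ∎

**Proof of Theorem 1(a).** Fix a regular $\delta\ge\kappa$. By Lemma 2.1, it suffices to prove $(*_\delta)$.

Take $W$ on $\delta^+$ as in (F4). Put $\rho=\sup j_W[\delta^+]$ and $\mu=\operatorname{cf}^{M_W}(\rho)$. In $M_W$, the regular cardinal $\mu$ carries no uniform ultrafilter, and condition (a) holds for $j_W(\kappa)$. Hence
$$\mu\le i(\mu)<j_W(\kappa)\quad\text{for every internal ultrapower embedding }i\text{ of }M_W. \tag{2}$$

Let $\sigma\in M_W$ be club in $\rho$ of order type $\mu$. We check that $(W,\sigma)$ is a test pair. Given $\alpha_0<\delta^+$, choose $\alpha_0<\alpha_1<\cdots<\delta^+$ so that $\sigma$ meets each interval $(j_W(\alpha_n),j_W(\alpha_{n+1}))$. For $\alpha=\sup_n\alpha_n$, the ordinal $j_W(\alpha)=\sup_n j_W(\alpha_n)$ is a limit point of $\sigma$ below $\rho$. So $j_W(\alpha)\in\sigma$, as required.

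Now let $\nu\in(\delta,2^\delta]$ be regular, and let $A\subseteq\nu$. Take $D$ from Lemma 4.2. By Weak UA, $W$ and $D$ have a weak comparison. By (2) and Lemma 4.3, $A$ has a code in $j_W(V_\kappa)$.

The ultrafilter $W$ does not depend on $A$, and each pair codes at most one set. Thus (1) gives
$$2^\nu\le|j_W(V_\kappa)|\le2^{\delta^+}.$$
This is $(*_\delta)$. ∎

### When condition (a) holds

**Lemma 4.4.** *Let $\mu\le\chi$ be infinite cardinals. If $j_Z(\mu)\ge\chi$ for some ultrafilter $Z$, then some cardinal $\zeta\le2^\chi$ with $\mu^\zeta\ge\chi$ carries a uniform ultrafilter.*

*Proof.* For $\alpha<\chi$, choose a $\mu$-valued function $f_\alpha$ with $[f_\alpha]_Z=\alpha$. Push $Z$ forward to ${}^\chi\mu$ along $t\mapsto\langle f_\alpha(t):\alpha<\chi\rangle$. Let $Y$ be a set of least cardinality in the resulting ultrafilter, and put $\zeta=|Y|\le2^\chi$.

The ultrafilter is uniform on $Y$. The $\chi$ coordinate functions $Y\to\mu$ are pairwise distinct, so $\mu^\zeta\ge\chi$. ∎

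**Proposition 4.5.** *Let $\kappa$ be strongly compact. Each of the following implies condition (a).*

1. *$j[\kappa]\subseteq\kappa$ for every ultrapower embedding $j$.*
2. *$2^\lambda<\lambda^{+\omega}$ for every infinite $\lambda<\kappa$.*
3. *UA.*

*Proof.* Let $\mu$ be regular and carry no uniform ultrafilter. Then $\mu<\kappa$ by strong compactness, which settles the first case.

In the second case, put $\chi=(2^\mu)^+<\kappa$. Then $2^\chi<\mu^{+\omega}$. If some ultrapower embedding satisfied $j(\mu)\ge\chi$, Lemma 4.4 would give a uniform ultrafilter on $\mu^{+n}$ for some $n<\omega$. By (F5), $\mu$ would carry one too, a contradiction.

In the third case, suppose $j_Z(\mu)\ge\kappa$. Each $j_U\circ j_Z$ is an ultrapower embedding, and $j_U(\kappa)$ can be arbitrarily large. So ultrapower embeddings send $\mu$ arbitrarily high.

Let $\eta>\kappa$ be a strong limit cardinal of cofinality $\omega$, and put $\lambda=\eta^+=2^\eta$. Take $j:V\to M$ from (F6)(ii). Since $\mu$ carries no uniform ultrafilter, $j$ is continuous at $\mu$. Also $j\restriction\mu\in M$, and $j(\mu)$ is regular in $M$. Hence $j(\mu)=\mu$.

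By elementarity, some ultrapower embedding of $M$ sends $\mu$ above $\eta$. Apply Lemma 4.4 in $M$ with $\chi=\eta$. It gives a uniform ultrafilter of $M$ on $\eta$ or on $\lambda$. The first is impossible because $\operatorname{cf}^M(\eta)=\omega$. The second contradicts the choice of $M$. ∎

## 5. The equivalence above a supercompact cardinal

**Proof of Theorem 3.** Let $\delta\ge\kappa$ be regular, so that $|P_\kappa(\delta)|=\delta$.

Suppose $W\in\mathcal N_{\delta^+}$, and $D\in M_W$ is an ultrafilter on $\delta$ or on $P_\kappa(\delta)$. Since $M_W$ is closed under $\delta$-sequences, $j_D\restriction M_W$ is the internal ultrapower embedding of $M_W$ by $D$. Its target $j_D(M_W)$ is also the ultrapower of $M_D$ by $j_D(W)$, and
$$j_D\circ j_W=j_D(j_W)\circ j_D.$$
So $D$ and $W$ are comparable.

If $2^\delta=\delta^+$, every ultrafilter on $\delta$ or on $P_\kappa(\delta)$ has hereditary cardinality at most $\delta^+$, and so belongs to $M_W$. Thus statement 1 implies statements 2 and 3, and each of these implies statement 4.

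Assume statement 4. Since $\kappa$ is supercompact, $|\mathcal N_\delta|=2^{2^\delta}$ by Solovay's argument [12, Theorem 3.8]. Identify $P_\kappa(\delta)$ with $\delta$ and apply Proposition 3.2(1). This gives $2^{2^\delta}\le2^{\delta^+}$ for every regular $\delta\ge\kappa$. Statement 1 follows from Lemma 2.1. ∎

Goldberg asks in [4] whether GCH above a supercompact cardinal follows from the linearity of the Mitchell order on generalized normal ultrafilters. These are canonical representatives, on cardinals, of the isomorphism classes of normal fine ultrafilters.

We obtain a positive answer for his variant of the Mitchell order, the *internal relation* [5]. It is defined by $U\sqsubset W$ if $j_U\restriction M_W$ is an internal ultrapower embedding of $M_W$. For the Mitchell order itself, the question reduces to a weak form of GCH.

**Corollary 5.1.** *Let $\kappa$ be supercompact.*

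1. *If any two distinct generalized normal ultrafilters are related by $\sqsubset$ in some direction, then GCH holds above $\kappa$.*
2. *If the Mitchell order is linear on generalized normal ultrafilters, then GCH holds above $\kappa$ if and only if $2^\delta<2^{\delta^+}$ for all regular $\delta\ge\kappa$.*

*Proof.* If $U\sqsubset W$, then $j_U\restriction M_W$ and $j_U(j_W)$ form a comparison. So the first assertion follows from Theorem 3.

For the nontrivial direction of the second, take $U\in\mathcal N_\delta$ and $W\in\mathcal N_{\delta^+}$, with representatives $U^*$ on $\delta$ and $W^*$ on $\delta^+$. If $W^*\in M_U$, then $P(\delta^+)\subseteq M_U$. Since $\delta^+<j_U(\kappa)$, this gives
$$2^{\delta^+}\le|j_U(V_\kappa)|\le2^\delta,$$
contrary to assumption. By linearity, $U^*\in M_W$. The isomorphism between $U^*$ and $U$ also belongs to $M_W$, so $U\in M_W$. Now apply Theorem 3. ∎

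## 6. The local theorem

Write $\mathrm{FE}(\lambda)$ for the statement that every $\kappa$-complete filter on $\lambda$ extends to a $\kappa$-complete ultrafilter. It passes down to smaller cardinals.

The next lemma follows from Hayut's characterization of filter extension [7]. We include a direct proof.

**Lemma 6.1.** *Let $\kappa\le\lambda$, with $\kappa$ inaccessible and $\lambda^{<\kappa}=\lambda$. If $\mathrm{FE}(\lambda)$ holds and $2^\theta\le2^\lambda$, then $\mathrm{FE}(\theta)$ holds.*

*Proof.* By (F3), there are sets $I_A\subseteq\lambda$, for $A\subseteq\theta$, such that any pattern of membership in fewer than $\kappa$ of them is realized by a point of $\lambda$.

Given a $\kappa$-complete filter $F$ on $\theta$, consider the following subsets of $\lambda$:

* $I_A$, for $A\in F$;
* $I_A\cup I_{\theta\setminus A}$, for $A\subseteq\theta$;
* $\lambda\setminus\bigcap_{A\in\mathcal A}I_A$, whenever $0<|\mathcal A|<\kappa$ and $\bigcap\mathcal A=\varnothing$.

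Any fewer than $\kappa$ of these have a common point. Indeed, they mention fewer than $\kappa$ sets $A$. Choose $t<\theta$ lying in all the mentioned members of $F$. Then choose $\alpha<\lambda$ such that $\alpha\in I_A\iff t\in A$ for all mentioned $A$.

So some $\kappa$-complete ultrafilter $D$ on $\lambda$ contains all the listed sets. Let $G=\{A\subseteq\theta:I_A\in D\}$. Then $G$ contains $F$, it contains a member of each complementary pair, and any fewer than $\kappa$ of its members have nonempty intersection. Hence $G$ is a $\kappa$-complete ultrafilter extending $F$. ∎

**Proof of Theorem 4.** Every regular cardinal in $[\kappa,\delta^+]$ carries a uniform $\kappa$-complete ultrafilter. So $\kappa$ is measurable, and by Ketonen's theorem [8] it is $\delta^+$-strongly compact. By (F2), $\gamma^{<\kappa}=\gamma$ for all regular $\gamma\in[\kappa,\delta^+]$.

For any such $\gamma$, we have
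$$\mathrm{FE}(\gamma^+)\ \Longrightarrow\ 2^{2^\gamma}\le2^{\gamma^+}. \tag{3}$$
To see this, note that $|P_\kappa(\gamma^+)|=\gamma^+$. So $\mathrm{FE}(\gamma^+)$ gives a fine $\kappa$-complete ultrafilter on $P_\kappa(\gamma^+)$. By (F3), it also gives $2^{2^\gamma}$ ultrafilters on $\gamma$. Now UA and Proposition 3.2(1) yield (3).

Let $\gamma\in[\kappa,\delta]$ be regular, and suppose $2^\gamma\ge\gamma^{++}$. By (3), $2^{\gamma^{++}}=2^{\gamma^+}$. By Lemma 6.1, $\mathrm{FE}(\gamma^{++})$ holds. Applying (3) at $\gamma^+$ gives
$$2^{2^{\gamma^+}}\le2^{\gamma^{++}}=2^{\gamma^+},$$
which is impossible. Hence $2^\gamma=\gamma^+$.

We treat singular $\gamma\in(\kappa,\delta]$ by induction. Such a $\gamma$ is a strong limit. If $\operatorname{cf}\gamma=\omega$, then
$$2^\gamma=\gamma^\omega\le(\gamma^+)^{<\kappa}=\gamma^+.$$
Otherwise Silver's theorem applies. So GCH holds on $[\kappa,\delta]$.

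Since $\operatorname{cf}\delta\ge\kappa$, we now have $\delta^{<\kappa}=\delta$. Thus for $\gamma=\delta$ and $\gamma=\delta^+$, facts (F3) and (F6)(i) give $2^{2^\gamma}\le(2^\gamma)^+$. Taking $\gamma=\delta$ gives $2^{\delta^+}=\delta^{++}$. Taking $\gamma=\delta^+$ then gives $2^{\delta^{++}}=\delta^{+++}$. ∎

**Remark 6.2 (the hypothesis is strictly weaker).** Assume UA, and let $\kappa$ be $\delta^{++}$-strongly compact with $\operatorname{cf}\delta\ge\kappa$. Goldberg's local theorem gives $2^{\delta^+}=\delta^{++}$. So every filter on $\delta^+$ has at most $\delta^{++}$ members, and $\mathrm{FE}(\delta^+)$ follows.

By (F6)(ii), there is an ultrapower $M$ of $V$, closed under $\delta^{++}$-sequences, in which $\delta^{++}$ carries no uniform ultrafilter. This model satisfies UA and contains every subset of $P(\delta^+)$. Therefore the hypotheses of Theorem 4 hold in $M$ for the same $\kappa$ and $\delta$, although $\kappa$ is not $\delta^{++}$-strongly compact there.

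## References

1. T. Benhamou and G. Goldberg, *Applications of the Magidor iteration to ultrafilter theory*, 2024.
2. O. Ben-Neria and E. Kaplan, *A Kunen-like model with a critical failure of the Continuum Hypothesis*, arXiv:2412.05493.
3. R. Engelking and M. Karłowicz, *Some theorems of set theory and their topological consequences*, Fund. Math. 57 (1965).
4. G. Goldberg, *The Ultrapower Axiom implies GCH above a supercompact cardinal*, arXiv:1810.05036. Published as *The Ultrapower Axiom and the GCH*, J. Math. Log. 21 (2021).
5. G. Goldberg, *The Ultrapower Axiom*, De Gruyter, 2022.
6. G. Goldberg, *The uniqueness of elementary embeddings*, J. Symb. Log. (2024); arXiv:2103.13961.
7. Y. Hayut, *Partial strong compactness and squares*, Fund. Math. 246 (2019).
8. J. Ketonen, *Strong compactness and other cardinal sins*, Ann. Math. Logic 5 (1972).
9. K. Kunen and K. Prikry, *On descendingly incomplete ultrafilters*, J. Symb. Log. 36 (1971).
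10. T. K. Menas, *Consistency results concerning supercompactness*, Trans. Amer. Math. Soc. 223 (1976).
11. R. M. Solovay, *Strongly compact cardinals and the GCH*, Proceedings of the Tarski Symposium, AMS, 1974.
12. R. M. Solovay, W. N. Reinhardt and A. Kanamori, *Strong axioms of infinity and elementary embeddings*, Ann. Math. Logic 13 (1978).
13. Z. You, *The generalized continuum hypothesis above a strongly compact cardinal*, arXiv:2610.07537.
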